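\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\osc}{osc}
\def\phi{\varphi}
\def\ol{\overline}

\begin{document}

\title[Harnack inequalities and H\"older estimates by sliding Gaussians]
{Harnack inequalities and H\"older estimates under weak scaling
conditions: a short proof by sliding Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kitano's H\"older estimate and Harnack inequality
for fully nonlinear integro-differential equations whose order may vary and
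may be critically close to $2$. One family of Gaussian test functions
replaces both the Aleksandrov--Bakelman--Pucci estimate and the barrier
construction, and the only covering theorem used is Vitali's.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interior regularity of viscosity solutions of
\begin{equation}\label{eq}
Iu(x):=\sup_{a\in\mathcal A}\inf_{b\in\mathcal B}\int_{\R^n}
\delta(u,x,y)\kappa_{a,b}(x,y)\nu(x,|y|)\,dy=f(x)\quad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\R^n$ is a ball, $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$,
and the coefficients are even in $y$ and satisfy
$0<\lambda\le\kappa_{a,b}\le\Lambda$.

For $\nu=r^{-n-\sigma}$, nonlocal analogues of the Krylov--Safonov theorem
\cite{KS} go back to \cite{BL02,Sil06}, and \cite{CS09} made the constants
uniform as $\sigma\to2$. Kernels of variable order were considered in
\cite{BK05a,BK05b}, and uniform estimates for kernels that are not powers in
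\cite{KKL16,KL}. Kitano \cite{Kit} obtained both estimates under a weak
scaling condition which admits orders depending on $x$, as well as order $2$
with a logarithmic correction. To our knowledge, his is the only earlier
proof in this generality. It follows the plan of \cite{CS09}: an
Aleksandrov--Bakelman--Pucci (ABP) estimate for the concave envelope, a
barrier, and then the Besicovitch and Calder\'on--Zygmund coverings.

Parts of that plan have been simplified in other settings. Sliding test
functions, as in \cite{Cab97,Sav07,IS16}, was used in \cite{SS16} to remove
the envelope for kernels of a fixed order $\sigma$. Another route to the
uniform H\"older estimate for such kernels is given in \cite{DS}. Both
arguments keep a separate barrier step. For second order equations,
\cite{Moo} replaces the coverings by convex analysis and the area formula;
see \cite{Sen} for the parabolic case.

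We reprove both theorems of \cite{Kit} by touching a positive supersolution
$u$ from below with Gaussians $\phi_z=a_z\exp(-|\cdot-z|^2/\rho^2)$ of one
fixed width. At a contact point, the equation gives a single inequality,
\eqref{key} below. It shows that the contact point is close to $z$, which is
the usual task of the barrier, and it bounds an integral of $u-\phi_z$.
Since $\log(\phi_{z'}/\phi_z)$ is affine, this bound forces nearby contact
points to come from nearby centers, which is the usual task of the ABP
estimate. The same bound controls the tail of $u$, and this reduces the
Harnack inequality to the H\"older estimate. Apart from basic calculus and
integration theory, we quote only Vitali's covering lemma.

\subsection{Assumptions and main results}

\begin{dfn}
For $\nu:\Omega\times(0,\infty)\to[0,\infty)$, let
\[
h(x,r):=\int_{\R^n}\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(x,|y|)\,dy .
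\]
Condition (A) holds in $\Omega$, with constants $c_U,\alpha>0$, if for every
$x\in\Omega$
\begin{align}
&0<h(x,1)<\infty,\tag{A1}\label{A1}\\
&\nu(x,\cdot)\text{ is non-increasing},\tag{A2}\label{A2}\\
&h(x,tr)\le c_Ut^{-\alpha}h(x,r)\quad\text{for all }r>0,\ t\ge1.
\tag{A3}\label{A3}
\end{align}
\end{dfn}

\begin{thm}[H\"older estimate]\label{thm1}
Assume (A) in $B_R$, and let $u\in C(B_R)\cap L^\infty(\R^n)$ solve $Iu=f$
in $B_R$ in the viscosity sense. Then
\[
[u]_{C^\eta(B_{R/2})}\le CR^{-\eta}\big(\|u\|_{L^\infty(\R^n)}
+\|h(\cdot,R)^{-1}f\|_{L^\infty(B_R)}\big),
\]
where $\eta\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,c_U,\alpha$.
\end{thm}

The second theorem also requires a constant $c^*\ge1$ such that, for
$x_1,x_2\in\Omega$,
\begin{equation}\tag{B}\label{B}
\frac{\nu(x_1,r)}{h(x_1,s)}\le c^*\frac{\nu(x_2,r)}{h(x_2,s)}
\quad\text{whenever }|x_1-x_2|\le s\le r.
\end{equation}

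\begin{thm}[Harnack inequality]\label{thm2}
Assume (A) and \eqref{B} in $B_{2\sqrt nR}$. Let
$u\in C(B_{2\sqrt nR})\cap L^\infty(\R^n)$ solve $Iu=f$ in $B_{2\sqrt nR}$
in the viscosity sense, with $u\ge0$ in $\R^n$. Then
\[
\sup_{B_{R/2}}u\le C\Big(\inf_{\mathcal Q_{3R}}u
+\|h(\cdot,R)^{-1}f\|_{L^\infty(B_{2\sqrt nR})}\Big),
\]
where $\mathcal Q_{3R}:=(-3R/2,3R/2)^n$ and $C$ depends only on
$n,\lambda,\Lambda,c_U,\alpha,c^*$.
\end{thm}

\begin{rem}
These are the two main theorems of \cite{Kit}, except that we do not need
the normalization $h(x,1)=1$ imposed there. The H\"older seminorm in
Theorem~\ref{thm1} may of course be replaced by the norm
$R^{-\eta}\|u\|_{L^\infty(B_{R/2})}+[u]_{C^\eta(B_{R/2})}$, and hence by the
usual norm if $R\le1$. Since the viscosity inequalities are pointwise, the
norm of $h(\cdot,R)^{-1}f$ is understood as a supremum.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Gaussians are Hopf's classical barriers.
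Retaining the integral of $u-\phi$ at a contact point is an idea from
\cite{Sil14}, and selecting a good radius there comes from \cite{CS09}.
Lemma~\ref{measure} is closest to the measure estimate of \cite{SS16} and to
the separation of contact points in \cite[Lemma 3.1]{DS}.
Theorem~\ref{weak} is the ink-spots argument of \cite{KS}, and
Section~\ref{sec5} is the usual oscillation decay, as in \cite{Sil06,CS09}.
Deducing the Harnack inequality from H\"older continuity at a weighted
maximum is also classical \cite{KS,DiB}. Tail bounds like Lemma~\ref{tail}
appear in \cite{CS09,DKP}, and the use of finitely many directions in its
proof is a version of the cone argument in \cite{Kit}. Our contribution is
to obtain the localization, the measure estimate and the tail bound together
from Lemma~\ref{contact}.
\end{rem}

\subsection{Examples}
The following kernels are of the types treated in \cite{Kit}.

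\begin{example}
If $\nu(x,r)=r^{-n-\sigma(x)}$ for an arbitrary function
$\sigma:\Omega\to[\alpha,2)$, then $h(x,r)=h(x,1)r^{-\sigma(x)}$, and (A)
holds with $c_U=1$.
\end{example}

\begin{example}
Let $\nu(x,r)=r^{-n-2}(\log r)^{-2}$ for $r<1/e$, and $\nu(x,r)=0$
otherwise. Then $h(x,r)$ is comparable to $r^{-2}|\log r|^{-1}$ for $r<1/e$
and to $r^{-2}$ for $r\ge1/e$. Thus (A) holds with $\alpha=1$, and \eqref{B}
is trivial.
\end{example}

In both cases $r^n\nu(x,r)/h(x,r)$ can be arbitrarily small. For this
reason the short proofs of \cite{Sil06,Sil14}, whose constants degenerate
with this ratio, do not give the theorems above.

\section{Preliminaries}

\subsection{Notation}
We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $|E|$ for Lebesgue measure,
and $s^\pm:=\max\{\pm s,0\}$. Condition (A) is assumed from now on. A
constant is \emph{universal} if it depends only on
$n,\lambda,\Lambda,c_U,\alpha$, and in Section~\ref{sec6} also on $c^*$. The
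letters $c,C$ denote positive universal constants which may change from line
to line.

We use Vitali's lemma \cite[Section 1.5]{EG} in the following form. Let $E$
be a bounded measurable set, and assign to each $x\in E$ a radius $r_x>0$,
with $\sup r_x<\infty$. Then there are at most countably many $x_j\in E$
such that the balls $B_{r_{x_j}}(x_j)$ are disjoint and
$|E|\le5^n\sum_j|B_{r_{x_j}}|$.

\subsection{Viscosity solutions}
Put $P(s):=\min\{\lambda s,\Lambda s\}$, a function with slopes $\lambda$
and $\Lambda$. The extremal operators are
\[
\M^-u(x):=\int_{\R^n}P(\delta(u,x,y))\,\nu(x,|y|)\,dy,\qquad
\M^+u:=-\M^-(-u).
\]
Solutions in $\Omega$ are always continuous in $\Omega$, and measurable and
bounded in $\R^n$. After a change on a null set outside $\Omega$, we may
assume that $\sup|u|=\|u\|_{L^\infty(\R^n)}$.

\begin{dfn}
Let $J$ be one of $I,\M^+,\M^-$. We write $Ju\le g$ in $\Omega$ if the
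following holds. Whenever $B_s(x)\subset\Omega$ and $\phi\in C^2(\R^n)$
satisfies $\phi\le u$ in $B_s(x)$ and $\phi(x)=u(x)$, the function
\[
u_{\phi,s}:=\phi\,\chi_{B_s(x)}+u\,\chi_{\R^n\setminus B_s(x)}
\]
satisfies $Ju_{\phi,s}(x)\le g(x)$. The inequality $Ju\ge g$ is defined by
touching from above, and $Ju=g$ means that both hold.
\end{dfn}

More test functions are allowed in \cite{Kit}, so solutions in that sense
are also solutions in ours. Since $\M^-\le I\le\M^+$, a solution of
\eqref{eq} satisfies
\begin{equation}\label{S}
\M^-u\le Fh(\cdot,R),\qquad \M^+u\ge-Fh(\cdot,R)
\end{equation}
in $\Omega$ for every positive
$F\ge\|h(\cdot,R)^{-1}f\|_{L^\infty(\Omega)}$. This is all we use about the
equation. Note that \eqref{S} is preserved when we add a constant to $u$,
change the sign of $u$, or decrease $R$.

\begin{lem}\label{trunc}
Let $\M^-u\le g$ in $\Omega$, and let $v$ be bounded and measurable with
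$v=u$ in $\Omega$. Then
\[
\M^-v(x)\le g(x)+2\Lambda\int_{\R^n}|u-v|(x+y)\,\nu(x,|y|)\,dy
\quad\text{in }\Omega.
\]
The symmetric statement holds for $\M^+u\ge-g$.
\end{lem}

\begin{proof}
We have $v_{\phi,s}-u_{\phi,s}=v-u$, this function vanishes at $x$, and $P$
is $\Lambda$-Lipschitz.
\end{proof}

\subsection{Translation and scale invariance}
Let $\tilde u(x):=u(x_0+Rx)$ and $\tilde\nu(x,r):=R^n\nu(x_0+Rx,Rr)$. A
change of variables gives
\[
\tilde h(x,r)=h(x_0+Rx,Rr),\qquad
\widetilde\M^\pm\tilde u(x)=\M^\pm u(x_0+Rx)
\]
for the objects associated with $\tilde\nu$. Hence (A) and \eqref{B} are
preserved with the same constants, and \eqref{S} in $B_R(x_0)$ becomes
\eqref{S} in $B_1$ with $R=1$. We may therefore prove each statement at unit
scale and apply it at any scale.

\subsection{Properties of \texorpdfstring{$h$}{h}}
It is immediate from the definition that
\begin{equation}\label{h1}
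\int_{|y|\ge r}\nu(x,|y|)\,dy\le h(x,r)\le h(x,s)\le\frac{r^2}{s^2}h(x,r)
\quad\text{for }0<s\le r.
\end{equation}
We also need the following consequence of \eqref{A3}, known from \cite{GS}:
\begin{equation}\label{h2}
h(x,r)\le\frac{C_1}{r^2}\int_{B_r}|y|^2\nu(x,|y|)\,dy .
\end{equation}
To prove it, fix $\tau\ge1$ with $c_U\tau^{-\alpha}\le1/2$. Then
\[
2h(x,r)\le h(x,r/\tau)
\le\frac{\tau^2}{r^2}\int_{B_r}|y|^2\nu(x,|y|)\,dy+h(x,r),
\]
so $C_1=\tau^2$ works.

\section{Gaussian test functions}

\begin{lem}\label{gauss}
There is a universal $c_1>0$ such that every Gaussian
$\phi=a\exp(-|\cdot-z|^2/\rho^2)$, with $a,\rho>0$ and $z\in\R^n$, satisfies
\[
\M^-\phi(x)\ge\phi(x)h(x,\rho)\Big(c_1\frac{|x-z|^2}{\rho^2}-2\Lambda\Big)
\quad\text{for }x\in\Omega.
\]
\end{lem}

\begin{proof}
By scaling, let $z=0$ and $\rho=1$. Since $\cosh s\ge1+s^2/2$,
\[
\frac{\delta(\phi,x,y)}{2\phi(x)}=e^{-|y|^2}\cosh(2x\cdot y)-1
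\ge\frac2e(x\cdot y)^2\chi_{B_1}(y)-(1\wedge|y|^2).
\]
Apply $P$ and integrate. As $\nu$ is radial, we get
\[
\frac{\M^-\phi(x)}{2\phi(x)}\ge
\frac{2\lambda}{en}|x|^2\int_{B_1}|y|^2\nu(x,|y|)\,dy-\Lambda h(x,1).
\]
By \eqref{h2}, the lemma holds with $c_1=4\lambda/(enC_1)$.
\end{proof}

We now fix the universal width $\rho\in(0,1]$ by
\[
\rho^2:=\min\Big\{1,\frac{c_1}{16n(2\Lambda+1)}\Big\},
\]
and consider functions $u$ such that
\begin{equation}\tag{H}\label{H}
u\ge1\ \text{ in }\R^n,\qquad \M^-u\le h(\cdot,1)\ \text{ in }B_5,\qquad
\min_{\ol B_3}u\le2 .
\end{equation}

\begin{lem}\label{contact}
Assume \eqref{H}. For each $z\in\ol B_{1/2}$ there are a Gaussian
$\phi_z=a_z\exp(-|\cdot-z|^2/\rho^2)$ and a point $x_z$ such that
$\phi_z\le u$ in $\R^n$, $\phi_z(x_z)=u(x_z)$, and
\begin{gather}
1\le a_z\le C,\qquad |x_z-z|\le\frac1{4\sqrt n},\label{near}\\
\int_{\R^n}(u-\phi_z)(x_z+y)\,\nu(x_z,|y|)\,dy\le Ch(x_z,1).\label{gap}
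\end{gather}
\end{lem}

\begin{proof}
Let $a_z$ be the infimum over $\R^n$ of $u\exp(|\cdot-z|^2/\rho^2)$. By
\eqref{H}, $1\le a_z\le2e^{13/\rho^2}<e^{16/\rho^2}$. Outside $B_4(z)$ this
function is at least $e^{16/\rho^2}$, so the infimum is attained at a point
$x=x_z\in B_4(z)\subset B_5$. Thus $\phi=\phi_z$ lies below $u$ and touches
it at $x$.

For small $s>0$ we have
$u_{\phi,s}=\phi+(u-\phi)\chi_{\R^n\setminus B_s(x)}$. The last term is
non-negative and vanishes at $x$, and the slopes of $P$ are at least
$\lambda$. Hence
\[
\M^-\phi(x)+2\lambda\int_{|y|\ge s}(u-\phi)(x+y)\,\nu(x,|y|)\,dy
\le\M^-u_{\phi,s}(x)\le h(x,1).
\]
Let $s\to0$, divide by $\phi(x)h(x,\rho)$, which is at least $h(x,1)$, and
use Lemma~\ref{gauss}. The result is
\begin{equation}\label{key}
c_1\frac{|x-z|^2}{\rho^2}+\frac{2\lambda}{\phi(x)h(x,\rho)}
\int_{\R^n}(u-\phi)(x+y)\,\nu(x,|y|)\,dy\le2\Lambda+1 .
\end{equation}
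Both terms on the left are non-negative. The first gives \eqref{near}, by
the choice of $\rho$. The second gives \eqref{gap}, because
$\phi(x)h(x,\rho)\le a_z\rho^{-2}h(x,1)$.
\end{proof}

\section{Point to measure estimate}

\begin{lem}\label{measure}
There are universal $M>1$ and $\mu\in(0,1)$ such that \eqref{H} implies
$|\{u\le M\}\cap B_1|\ge\mu|B_1|$.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{contact} and put $w_z:=u-\phi_z\ge0$.

\emph{Step 1: a good radius.} By \eqref{gap}, and by \eqref{h1} and
\eqref{h2} with radius $1/4$, there is a universal $C_2$ such that
\[
\int_{B_{1/4}}\big(w_z(x_z+y)-C_2|y|^2\big)\,\nu(x_z,|y|)\,dy\le0 .
\]
Write $\nu=\int_0^\infty\chi_{\{\nu>t\}}\,dt$. By \eqref{A2}, each set
$\{y\in B_{1/4}:\nu(x_z,|y|)>t\}$ is, up to a null set, empty or a ball
$B_r$ with $r\le1/4$. By \eqref{A1}, it is a ball for all small $t$.
Fubini's theorem now shows that the bracket has non-positive integral over
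one of these balls. So there is $r_z\in(0,1/4]$ with
\begin{equation}\label{good}
\int_{B_{r_z}(x_z)}w_z\le Cr_z^{n+2}.
\end{equation}
Note that $B_{r_z}(x_z)\subset B_1$ by \eqref{near}.

\emph{Step 2: nearby contact points have nearby centers.} We claim that, for
a universal $A$ and all $z,z'\in\ol B_{1/2}$,
\begin{equation}\label{sep}
|x_{z'}-x_z|\le r_z/2\quad\Longrightarrow\quad|z'-z|<Ar_z .
\end{equation}
The function $\ell:=\log(\phi_{z'}/\phi_z)$ is affine, with gradient
$p=2(z'-z)/\rho^2$. We have $\ell(x_{z'})\ge0$, since
$\phi_{z'}(x_{z'})=u(x_{z'})\ge\phi_z(x_{z'})$. Also $\phi_{z'}\le u$, and
$\phi_z\ge e^{-3/\rho^2}$ in $B_1$. Therefore
\[
p\cdot(\xi-x_{z'})\le\ell(\xi)\le\log\frac{u(\xi)}{\phi_z(\xi)}
\le\frac{w_z(\xi)}{\phi_z(\xi)}\le Cw_z(\xi)\quad\text{for }\xi\in B_1 .
\]
Integrate the positive part of the left side over
$B_{r_z/2}(x_{z'})\subset B_{r_z}(x_z)$. By \eqref{good},
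$|p|\,r_z^{n+1}\le Cr_z^{n+2}$, which proves \eqref{sep}.

\emph{Step 3: counting.} Vitali's lemma gives points $z_j\in\ol B_{1/2}$,
with radii $r_j:=r_{z_j}$, such that the balls $B_{Ar_j}(z_j)$ are disjoint
and $\sum_jr_j^n\ge c$. The balls $D_j:=B_{r_j/4}(x_{z_j})\subset B_1$ are
then disjoint too. Indeed, if $D_i$ meets $D_j$ and $r_i\le r_j$, then
\eqref{sep} gives $z_i\in B_{Ar_j}(z_j)$, so $i=j$.

Since $u\le a_{z_j}+w_{z_j}$, \eqref{near} and \eqref{good} bound the mean
of $u$ over $D_j$ by a universal constant, which we call $M/2$. Hence
$u\le M$ on at least half of each $D_j$. Summing over $j$ proves the lemma.
\end{proof}

\begin{thm}[Weak Harnack inequality]\label{weak}
There are universal $C_3\ge1$ and $\epsilon>0$ such that, if $F>0$, $u\ge0$
in $\R^n$ and $\M^-u\le Fh(\cdot,R)$ in $B_{5R}$, then
\[
|\{u>t\}\cap B_R|\le C_3\Big(\frac{\inf_{B_R}u+F}{t}\Big)^{\epsilon}|B_R|
\quad\text{for all }t>0.
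\]
\end{thm}

\begin{proof}
Let $R=1$, $m:=\inf_{B_1}u+F$ and $E_t:=\{u>t\}\cap B_1$. Fix $t\ge m$. The
set $Z:=\{u\le t\}\cap\ol B_1$ is compact and non-empty. For $x\in E_t$, put
$r=r_x:=\operatorname{dist}(x,Z)\in(0,2)$ and
\[
B':=x+\frac r2(B_1-x)=B_{r/2}(x'),\qquad x':=\Big(1-\frac r2\Big)x .
\]
By convexity, $B'\subset B_r(x)\cap B_1\subset E_t$. Moreover $Z$ meets
$\ol B_{3r/2}(x')$, we have $B_{5r/2}(x')\subset B_5$, and
$h(\cdot,1)\le h(\cdot,r/2)$. So $1+u/t$ satisfies \eqref{H} once $B'$ is
rescaled to $B_1$, and Lemma~\ref{measure} gives
\[
|(E_t\setminus E_{Mt})\cap B_r(x)|\ge\mu|B'|=2^{-n}\mu|B_r| .
\]
By Vitali's lemma, $|E_t\setminus E_{Mt}|\ge10^{-n}\mu|E_t|$. Define
$\epsilon$ by $M^{-\epsilon}=1-10^{-n}\mu$. Then
$|E_{Mt}|\le M^{-\epsilon}|E_t|$ for all $t\ge m$, and iteration proves the
theorem with $C_3=M^\epsilon$.
\end{proof}

\section{H\"older estimate}\label{sec5}

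Theorem~\ref{thm1} follows by applying the next lemma in $B_{R/2}(x_0)$ for
each $x_0\in B_{R/2}$.

\begin{lem}\label{holder}
There is a universal $\eta\in(0,1)$ such that, if \eqref{S} holds in
$B_R(x_0)$, then
\[
|u(x)-u(x_0)|\le C\big(\|u\|_{L^\infty(\R^n)}+F\big)
\Big(\frac{|x-x_0|}{R}\Big)^\eta\quad\text{for all }x\in\R^n.
\]
\end{lem}

\begin{proof}
We may assume that $x_0=0$, $R=1$, $|u|\le1/2$ and $F\le1$. Put
$\theta:=\frac18(2C_3)^{-1/\epsilon}$ and $\gamma:=1-\theta\in(1/2,1)$. Let
$L\ge10$, with $L^\alpha\ge4$, be a universal constant to be fixed below. It
suffices to show that
\begin{equation}\label{osc}
\osc_{B_{L^{-k}}}u\le\gamma^k\quad\text{for all }k\in\mathbb Z,
\end{equation}
since this gives $|u(x)-u(0)|\le2|x|^\eta$ with $\eta$ defined by
$L^{-\eta}=\gamma$.

For $k\le0$, \eqref{osc} is trivial. Assume it for all indices up to some
$k\ge0$, and let $r:=L^{-k-1}$ and $b:=\inf_{B_{Lr}}u$. The functions $u-b$
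and $b+\gamma^k-u$ are non-negative in $B_{Lr}$ and add up to $\gamma^k$.
One of them, which we call $w$, is at least $\gamma^k/2$ on half of $B_r$.
By the inductive hypothesis, $w^-\le\gamma^{k-j}\le2^j\gamma^k$ in
$B_{L^{j+1}r}$ for $j\ge1$.

If $x\in B_{5r}$ and $x+y\notin B_{L^jr}$ with $j\ge1$, then
$|y|\ge L^jr/2$. Hence \eqref{h1} and \eqref{A3} give, for $x\in B_{5r}$,
\[
\int_{\R^n}w^-(x+y)\,\nu(x,|y|)\,dy
\le\sum_{j\ge1}2^j\gamma^k\,h(x,L^jr/2)\le CL^{-\alpha}\gamma^kh(x,r).
\]
Also $h(x,1)\le c_Ur^\alpha h(x,r)\le c_UL^{-\alpha}\gamma^kh(x,r)$. By
Lemma~\ref{trunc},
\[
\M^-(w^+)\le C_4L^{-\alpha}\gamma^kh(\cdot,r)\quad\text{in }B_{5r},
\]
with $C_4$ independent of $L$. Theorem~\ref{weak}, applied to $w^+$ with
$t=\gamma^k/4$, now yields
\[
\gamma^{-k}\inf_{B_r}w+C_4L^{-\alpha}\ge\tfrac14(2C_3)^{-1/\epsilon}=2\theta .
\]
Fix $L$ so large that $C_4L^{-\alpha}\le\theta$. Then
$\theta\gamma^k\le w\le\gamma^k$ in $B_r$, which is \eqref{osc} for $k+1$.
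\end{proof}

\section{Harnack inequality}\label{sec6}

In this section we also assume \eqref{B}. It enters only through the
following tail bound.

\begin{lem}\label{tail}
Let $t>0$, $u\ge0$ in $\R^n$, $u(x)\le t$ and $\M^-u\le t\,h(\cdot,r)$ in
$B_{5r}(x)$. Then
\[
\int_{|y|\ge2\sqrt n\,r}u(x+y)\,\nu(x,|y|)\,dy\le Ct\,h(x,r).
\]
\end{lem}

\begin{proof}
After scaling and replacing $u$ by $1+u/t$, we may assume that $x=0$,
$r=t=1$ and \eqref{H} holds. We apply Lemma~\ref{contact} with the $2n$
centers $z=\pm e_i/2$.

Given $|y|\ge2\sqrt n$, one of these centers satisfies
$y\cdot z\ge|y|/(2\sqrt n)$. By \eqref{near}, we then have
$y\cdot x_z\ge|y|/(4\sqrt n)\ge1/2$ and $|x_z|<1$. It follows that
$1\le|y-x_z|\le|y|$. By \eqref{B} with $s=1$, and then \eqref{A2},
\[
\frac{\nu(0,|y|)}{h(0,1)}\le c^*\frac{\nu(x_z,|y|)}{h(x_z,1)}
\le c^*\frac{\nu(x_z,|y-x_z|)}{h(x_z,1)} .
\]
Consequently
\[
\int_{|y|\ge2\sqrt n}u(y)\frac{\nu(0,|y|)}{h(0,1)}\,dy
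\le c^*\sum_z\int_{|y|\ge1}u(x_z+y)\frac{\nu(x_z,|y|)}{h(x_z,1)}\,dy .
\]
Since $u\le(u-\phi_z)+a_z$, each term of the sum is at most $C$, by
\eqref{near}, \eqref{gap} and \eqref{h1}.
\end{proof}

\begin{lem}\label{local}
If $u\ge0$ in $\R^n$ and \eqref{S} holds in $B_{5R}$, then
\[
\sup_{B_{R/2}}u\le C\Big(\inf_{B_R}u+F\Big).
\]
\end{lem}

\begin{proof}
Let $R=1$, $m:=\inf_{B_1}u+F$ and $q:=n/\epsilon$, with $\epsilon$ from
Theorem~\ref{weak}. Choose $x_0\in B_1$ maximizing $(1-|x|)^qu(x)$ over
$\ol B_1$, and put $U:=u(x_0)$ and $d:=(1-|x_0|)/2$. Then
\[
u\le2^qU\ \text{ in }B_d(x_0),\qquad\sup_{B_{1/2}}u\le4^qd^qU .
\]
So it suffices to prove $d^qU\le Cm$, and we may assume that $U\ge F$.

Let $v:=u\chi_{B_d(x_0)}$. For $x\in B_{d/2}(x_0)$, Lemma~\ref{tail} with
$t=2^qU$ and $r=d/(4\sqrt n)$, together with \eqref{h1}, gives
\[
\int_{\R^n}|u-v|(x+y)\,\nu(x,|y|)\,dy
\le\int_{|y|\ge d/2}u(x+y)\,\nu(x,|y|)\,dy\le CUh(x,d/2).
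\]
By Lemma~\ref{trunc}, $v$ satisfies \eqref{S} in $B_{d/2}(x_0)$, with $d/2$
in place of $R$ and $CU$ in place of $F$. As $0\le v\le2^qU$,
Lemma~\ref{holder} yields $|v(x)-U|\le CU(|x-x_0|/d)^\eta$. Hence $u>U/2$ in
$B_{cd}(x_0)\subset B_1$ for a universal $c\in(0,1)$. Theorem~\ref{weak} now
gives $(cd)^n\le C_3(2m/U)^\epsilon$, and therefore $d^qU\le Cm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $F>\|h(\cdot,R)^{-1}f\|_{L^\infty(B_{2\sqrt nR})}$. The ball
$D:=B_{3\sqrt nR/2}$ contains $B_{R/2}$ and $\mathcal Q_{3R}$, and
$B_{R/2}(x)\subset B_{2\sqrt nR}$ for every $x\in D$. Lemma~\ref{local},
with center $x$ and with $R/10$ in place of $R$, gives
\[
u(x')+F\le C(u(x)+F)\quad\text{for }x,x'\in D\text{ with }|x-x'|<R/20 .
\]
Any two points of $D$ are joined within $D$ by $\lceil60\sqrt n\rceil$ such
steps. Hence $\sup_Du\le C(\inf_Du+F)$. It remains to let $F$ decrease to
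$\|h(\cdot,R)^{-1}f\|_{L^\infty(B_{2\sqrt nR})}$.
\end{proof}

\end{document}
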